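\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\OO{\mathcal O}
\def\FF{\mathcal F}
\def\n{\noindent}
\newcommand{\IC}{\mathrm{IC}}

\title{\large From local purity to quasi-homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A germ of normal surface with a curve on it is quasi-homo\-ge\-neous if and only
if every homomorphism from its local fundamental group to a linear algebraic
group comes from an algebraic model of the germ. The decomposition theorem holds
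for all semisimple local systems on the germ if and only if the germ has the
resolution graph of a quasi-homogeneous one.
\end{abstract}

\section{Abridged version}

Let $(V,v)$ be a germ of normal complex surface, $C\subset V$ a reduced curve,
possibly empty, and $\Gamma$ the fundamental group of the complement of
$C\cup\{v\}$ in a small neighbourhood of $v$.

The decomposition theorem and local purity, which El Zein and L\^e relate in
\cite{EL}, are statements about a neighbourhood of $v$. Their coefficients,
however, are taken from an algebraic variety, and there the decomposition theorem
is known for every semisimple local system. We ask whether semisimplicity on the
germ is enough, and whether the local systems of the germ come from algebraic
varieties at all. The answers are the following.
\begin{enumerate}
\item The decomposition theorem holds for all semisimple representations of
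$\Gamma$ exactly when the resolution graph is star-shaped. This condition is
topological.
\item All homomorphisms from $\Gamma$ to linear algebraic groups extend to
algebraic models of the germ exactly when $(V,C,v)$ is quasi-homogeneous. This
condition is analytic.
\end{enumerate}
For instance, the plane curves $x^4+y^5=0$ and $x^4+y^5+x^2y^3=0$ have the same
topology at the origin, and the extension property in (2) holds for the first
and fails for the second.

The proof of (2) starts from local purity, which makes cup products vanish on the
link and so produces nilpotent representations of finite index subgroups of
$\Gamma$. If these extend to an algebraic surface, its Hodge theory turns them
into an Euler vector field on the germ.

\section{Introduction}

Let $(V,C,v)$ be as above, $B$ a small representative of $V$,
$B^*:=B-(C\cup\{v\})$ and $\Gamma:=\pi_1(B^*)$. Cohomology and local systems have
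complex coefficients. The germ is {\it quasi-homogeneous} if it is isomorphic to
the germ at the origin of affine varieties $V_0\supset C_0$, both defined by
weighted homogeneous polynomials for one system of positive integer weights.

A {\it good resolution} is a proper map $f:X\to B$, an isomorphism over
$B-\{v\}$, such that $X$ is smooth, $E:=f^{-1}(v)$ is a curve and
$Y:=f^{-1}(C\cup\{v\})$ is a simple normal crossing divisor. The non-compact
components of $Y$ are the {\it branches}. The {\it graph} of $f$ has a vertex for
each component of $E$ and an edge for each double point of $E$. A {\it node} is
a component of $E$ which has positive genus or meets the rest of $Y$ in at least
three points. The germ is {\it star-shaped} if it has a good resolution whose
graph is a tree with at most one node. These are the graphs of quasi-homogeneous
germs \cite{OW,P}.

A {\it model} of the germ is a normal irreducible affine surface $U$, with a
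curve $D$ and a point $u$ such that $U^*:=U-(D\cup\{u\})$ is smooth, together
with an isomorphism of analytic germs $(U,D,u)\simeq(V,C,v)$. A homomorphism
$\Gamma\to G$ is {\it algebraizable} if it factors through $\Gamma\to\pi_1(U^*)$
for some model. The model may depend on the homomorphism.

The decomposition theorem was proved for coefficients of geometric origin in
(\cite{BBD}, 6.2.5). We use it in the following form, conjectured by Kashiwara
and proved by Drinfeld, B\"ockle--Khare and Gaitsgory \cite{Dr,BK,Ga}, and by
Sabbah and Mochizuki \cite{Sab,Mo}:
\begin{itemize}
\item[(K)] {\it The direct image of a semisimple perverse sheaf by a projective
morphism of complex algebraic varieties is a direct sum of shifted simple
perverse sheaves.}
\end{itemize}
Let $j:B^*\to X$ be the inclusion. We say that a local system $L$ on $B^*$
{\it decomposes along} $f$ if
$$
Rf_*\,j_{!*}L[2]\simeq \IC_B(L)\oplus S
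$$
with $S$ supported at $v$, where $\IC_B(L)$ is the intermediate extension of
$L[2]$ to $B$.

\begin{prop}\label{mainp}
i) If the germ is star-shaped, every semisimple local system on $B^*$ decomposes
along every good resolution.

ii) If it is not, then for every good resolution $f$ there is an irreducible
local system on $B^*$ which does not decompose along $f$. Its monodromy
representation $\Gamma\to GL_r(\C)$ is not algebraizable.
\end{prop}

So (K) already fails on $(\C^2,0)$, for a composite of blow-ups and a simple
perverse sheaf singular along $(x^2-y^3)(x^3-y^2)=0$. The main result shows that
algebraizability sees more than the graph.

\begin{theorem}\label{main}
The following conditions on $(V,C,v)$ are equivalent:
\begin{enumerate}
\item The germ is quasi-homogeneous.
\item For some model, the map $\Gamma\to\pi_1(U^*)$ has a left inverse.
\item For every complex linear algebraic group $G$, every homomorphism
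$\Gamma\to G$ is algebraizable.
\item The same holds for the groups $G$ whose identity component is unipotent of
nilpotency class at most two.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $u$ be a point of an algebraic curve $D\subset\C^2$. If the map from the
local fundamental group at $u$ to $\pi_1(\C^2-D)$ has a left inverse, then the
singularity $(D,u)$ is quasi-homogeneous.
\end{corollary}

The known criteria for quasi-homogeneity use derivations or differential forms:
see K.~Saito \cite{Sa}, Scheja--Wiebe \cite{SW} and Wahl \cite{W}. Wahl's
criterion already involves the cycles of the graph and the extension of
holomorphic $1$-forms from $E$. The corollary may be compared with the theorem of
Zaidenberg and Lin on simply connected plane curves \cite{ZL}.

On the topological side, the closest results that I know are those of
Friedl--Suciu \cite{FS} and Biswas--Mj \cite{BM}, which restrict the
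three-manifold groups that are quasi-projective. Such results cannot distinguish
two germs with the same link. That global local systems are constrained along
the cycles of a graph of curves is familiar from the Shafarevich conjecture
\cite{EKPR}.

The proof of the theorem rests on two arguments.

\smallskip
1) One-forms with vanishing products define a foliation. This is the idea of
Castelnuovo and de Franchis, in the logarithmic form used by Arapura \cite{Ar}.
Here the foliation is transverse to $E$, as in the fibred neighbourhoods of
\cite{CMS}.

2) A transverse foliation is not enough to make the germ a cone. One more class
is needed to parametrize its leaves. In the crucial case, where there is no
branch, it comes from the relation $\omega\cup\bar\omega=0$ on the link, which is
an instance of local purity.

\smallskip
These results have limits. They concern surfaces only, and they say nothing about
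local purity in mixed characteristic, which I could not prove. In (3) the
extension must take its values in the same group $G$. I do not know whether the
groups $GL_r(\C)$ alone detect quasi-homogeneity; by Proposition \ref{mainp} they
detect the germs which are not star-shaped.

\section{Proof of quasi-homogeneity}

Both proofs pass to finite covers, so we first describe the covers that we need.

\begin{definition}[covers]
A subgroup $\Gamma'\subset\Gamma$ of finite index defines a connected covering of
$B^*$. By the theorem of Grauert and Remmert it extends to a finite map of normal
germs $(V',v')\to(V,v)$. With $C'$ the reduced inverse image of $C$, we call
$(V',C',v')$ a {\it cover} of the germ.
\end{definition}

Let $X$ be a good resolution of the germ and $X^\nu$ its normalization in a
cover. Over a double point of $Y$, the surface $X^\nu$ has cyclic quotient
singularities, and at each of them the inverse image of $Y$ has exactly two local
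components. Resolving them by chains of rational curves gives a good resolution
$X'$ of the cover:
\begin{equation}\label{tower}
X'\xrightarrow{\ q\ }X^\nu\xrightarrow{\ p\ }X .
\end{equation}

\begin{remark}[reduction of the graph]\label{red}
Any two good resolutions are joined by blow-ups and blow-downs, so the existence
of a cycle in the graph does not depend on the resolution. Suppose that the graph
is a tree. As long as $E$ is reducible, we may contract any $(-1)$-curve which is
not a node. The resolution stays good and the number of nodes does not increase.
We end with a {\it reduced} resolution: either $E$ is irreducible, or every
component which is not a node has self-intersection at most $-2$.
\end{remark}

\begin{prop}\label{covers}
Let $X$ be a reduced resolution whose graph is a tree.

i) If there is no node, the germ is the quotient of $\C^2$, with a union of
coordinate axes, by a cyclic group acting diagonally and freely outside the
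origin. In particular it is quasi-homogeneous.

ii) If there is one node, some Galois cover has a good resolution $X'$, on which
the Galois group acts, with irreducible exceptional curve $E'$. The genus $g$ of
$E'$ and the number $m$ of branches satisfy one of the conditions
$$
g=0,\ m\le 2;\qquad g=1,\ m=0;\qquad g\ge 2,\ m\ne 1 .
$$

iii) If there are at least two nodes, the graph of some cover has a cycle.
\end{prop}

\begin{proof}
i) Here $E$ is a chain of rational curves, with branches only at its ends. This
is the classical description of Hirzebruch and Jung (\cite{Ko}, section 3.3).

\smallskip
ii) Let $E_0$ be the node. The other components form chains attached to $E_0$,
each with at most one branch, at its far end. Contract these chains to get a
surface $\bar X$. Mark on $E_0$ the images of the chains and the points where a
branch meets $E_0$. By i), near a marked point $x_k$ we have
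$\bar X\simeq\C^2/\mu_{a_k}$, with coordinates $(t,y)$ such that $E_0$ is the
image of $\{y=0\}$ and the branch, if there is one, is the image of $\{t=0\}$.
If there is no branch at $x_k$, then $a_k\ge2$.

By van Kampen's theorem, the quotient of $\Gamma$ by the meridian of $E_0$ is the
fundamental group of the orbifold $E_0$ which has a puncture at each $x_k$ with a
branch and a cone point of order $a_k$ at each other $x_k$. Replace each puncture
by a cone point of order $7a_k$. The resulting compact orbifold has positive
genus or at least three cone points. It is therefore the quotient of a smooth
curve $E'$ by a finite group \cite{F}, and this group is a quotient of $\Gamma$.

Let $X'$ be the normalization of $\bar X$ in the corresponding cover. The map
$X'\to\bar X$ is \'etale over the unmarked points of $E_0$. Over $x_k$ it is the
quotient map $\C^2\to\C^2/\mu_{a_k}$, preceded by $(t,y)\mapsto(t^7,y)$ if there
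is a branch. Hence $X'$ is a good resolution with exceptional curve $E'$.

If the orbifold is hyperbolic, then $g\ge2$, and passing to a larger Galois cover
gives $m\neq1$. Otherwise $g\le1$. If in that case there is a branch, some cone
point has order at least $7$, so the orbifold is a sphere with orders
$(2,2,7a_k)$. Then the group is dihedral, $g=0$ and $m=2$.

\smallskip
iii) Up to homotopy, $B^*$ is the three-manifold obtained by plumbing along the
graph \cite{Mu,N}, and each double point of $E$ gives a torus in it. Cut along
one such torus in each chain joining two nodes. Each piece contains one node. As
in ii), it is Seifert fibred over an orbifold, which now has at least one
puncture. By the definition of a node, the fundamental group of this orbifold is
a free product of at least two non-trivial cyclic groups, in which the loops
around the punctures have infinite order. The fibre has infinite order too, since
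the piece has a boundary. So the groups of the tori inject into the groups of the
pieces. Consequently the groups of the pieces inject into $\Gamma$, and they are
not abelian. Moreover $\Gamma$ is residually finite, by Hempel's theorem \cite{H}.

Let $x$ be one of the double points where we have cut. It divides $E$ into two
halves, each containing a node. Choose a finite quotient $F$ of $\Gamma$ in which
the groups of the two halves have non-abelian images $F_1$ and $F_2$. The image
$F_x$ of the group of the torus is abelian, so it is a proper subgroup of both.

In the cover defined by $F$, the points of $X^\nu$ above $x$ are indexed by
$F/F_x$, and the connected components above the two halves by $F/F_1$ and
$F/F_2$. They form a finite graph whose vertices have valence $[F_i:F_x]\ge2$.
This graph has a cycle, and hence so has the graph of $X'$.
\end{proof}

Together with Remark \ref{red}, this gives:

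\begin{corollary}\label{cycle}
If the germ is not star-shaped, the graph of one of its covers has a cycle.
\end{corollary}

\subsection{The twisted intersection form}

Let $X'$ be a good resolution of a cover, with exceptional curve
$E'=\bigcup E'_i$, and let $e$ be an oriented edge lying on a cycle of its graph.
For $\lambda\in\C^*$, glue trivial local systems of rank one on the $E'_i$, by
$\lambda$ at $e$ and by $1$ at the other double points. Since $X'$ retracts onto
$E'$, this defines a local system $L_\lambda$ on $X'$.

\begin{lemma}\label{PF}
For some real $\lambda>1$, the natural map
\begin{equation}\label{form}
H^2_{E'}(X',L_\lambda)\longrightarrow H^2(E',L_\lambda)
\end{equation}
is not bijective.
\end{lemma}

\begin{proof}
The source is $\bigoplus_i H^0(E'_i)$ and the target is $\bigoplus_i H^2(E'_i)$.
The matrix of the map is $W(\lambda)-A$, where $A$ is diagonal with positive
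entries $-E'_i\cdot E'_i$, and $W(\lambda)$ is the adjacency matrix of the graph,
with weight $\lambda$ on $e$ and $\lambda^{-1}$ on the opposite edge.

For $\lambda>0$ the matrix $A^{-1}W(\lambda)$ has non-negative entries. Its
spectral radius $s(\lambda)$ is then an eigenvalue, by the theorem of Perron and
Frobenius. The intersection matrix $W(1)-A$ is negative definite \cite{Mu}, so
$s(1)<1$. If $e$ lies on a simple cycle of length $k$, some diagonal entry of
$(A^{-1}W(\lambda))^k$ is at least $c\lambda$, for a constant $c>0$. So
$s(\lambda)^k\ge c\lambda$. By continuity $s(\lambda)=1$ for some $\lambda>1$,
and then $W(\lambda)-A$ is singular.
\end{proof}

\n{\it Proof of Proposition \ref{mainp}.}

\subsubsection{The star-shaped case}
Take a reduced resolution with at most one node. There is a quasi-homogeneous
pair $(V_0,C_0)$ with a good resolution having the same graph, genera,
self-intersections and branches. Without a node, this is Proposition
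\ref{covers}~i). With one node, $V_0$ is given by \cite{OW,P}, and we take for
$C_0$ a union of orbit closures: general ones for the branches on the node, and
those through the ends of the chains for the others.

Repeating on this resolution the blow-ups and blow-downs which lead to $X$, we
get an algebraic resolution $f_0:X_0\to V_0$ with the same data as $f$. By
plumbing \cite{N}, the pair $(X,Y)$ is homeomorphic near $E$ to the corresponding
pair in $X_0$. Decomposition is a topological property, so we may assume that $f$
is the restriction of $f_0$.

The inclusion $B^*\subset V_0-(C_0\cup\{0\})$ is a homotopy equivalence. Hence a
semisimple local system $L$ on $B^*$ extends to a semisimple one on this
algebraic variety. Apply (K) to $f_0$. As $f_0$ is an isomorphism outside the
origin, the summands not supported there add up to $\IC_{V_0}(L)$. Restricting to
$B$ proves i).

\subsubsection{The other germs}
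By Corollary \ref{cycle}, choose a cover whose graph has a cycle, and form the
tower (\ref{tower}) over the given $X$. Take $\lambda$ as in Lemma \ref{PF}, and
let $L$ be the direct image of $L_\lambda$ on $B^*$. It is induced from a
character of a subgroup of finite index, so it is semisimple.

The fibres of $q$ are points or chains of rational curves, so $L_\lambda=q^*M$
for a local system $M$ on $X^\nu$. The surface $X^\nu$ is a rational homology
manifold and the chains are negative definite. Hence $Rq_*L_\lambda[2]$ is the
direct sum of $M[2]$ and of a complex supported at points above $v$. Since $p$ is
finite, $p_*M[2]=j_{!*}L[2]$. If $L$ decomposed along $f$, we would get
$$
K:=R(fpq)_*L_\lambda[2]\simeq\IC_B(L)\oplus S'
$$
with $S'$ supported at $v$. Let $i:\{v\}\to B$ be the inclusion. The groups
$H^0(i^!\,\IC_B(L))$ and $H^0(i^*\IC_B(L))$ vanish, so $H^0(i^!K)\to H^0(i^*K)$
would be bijective. But this map is (\ref{form}), a contradiction. Therefore some
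irreducible summand $L_1$ of $L$ does not decompose along $f$.

Suppose that $L_1$ extends to a model $U$. The extension is irreducible. The map
$f$ is the blow-up of an ideal of finite colength in $\OO_{V,v}$, so it is
induced by a projective modification of $U$ which is an isomorphism outside $u$.
By (K), $L_1$ decomposes along $f$, which is false. This proves ii). \qed

\subsection{Proof of Theorem \ref{main}}

A quasi-homogeneous pair $(V_0,C_0)$ is a model for which $\Gamma\to\pi_1(U^*)$
is bijective. So (1) implies (2). Clearly (2) implies (3), and (3) implies (4).
We prove that (4) implies (1).

Let $U$ be a model and $X$ a good resolution. As above, $X$ is induced by a
modification of $U$. So $U^*$ has a smooth projective compactification $Z$, with
simple normal crossing boundary, which contains $X$ as an open subset once $B$ is
small enough. In $X$ the boundary is $Y$.

We use the following facts from Hodge theory (\cite{De}, 1.2.11, 3.2.13 and
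3.2.14; see also \cite{PS}), for the complement of a normal crossing divisor in a
smooth projective variety. Global logarithmic forms are closed and inject into
the cohomology of the complement. This cohomology has a bigrading $I^{p,q}$,
compatible with algebraic maps and with cup products. In degree one,
$$
H^1=I^{1,0}\oplus I^{0,1}\oplus I^{1,1}.
$$
Here $I^{1,0}$ is the space of holomorphic $1$-forms on the projective variety,
$I^{0,1}$ is its conjugate, and $I^{1,0}\oplus I^{1,1}$ is the space of
logarithmic $1$-forms. We write $\alpha^{p,q}$ for the components of a class
$\alpha$.

\begin{lemma}\label{up}
If the germ satisfies {\rm(4)}, so does each of its covers.
\end{lemma}

\begin{proof}
Let $\Gamma'$ have index $d$, and let $\rho':\Gamma'\to G$ be a homomorphism with
$G$ as in (4). Induction gives a homomorphism
$\rho:\Gamma\to G^d\rtimes\mathfrak S_d$. Its projection to $\mathfrak S_d$ is
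the action on the cosets, the stabilizer of the first letter is $\Gamma'$, and on
$\Gamma'$ the first coordinate of $\rho$ is $\rho'$.

The group $G^d\rtimes\mathfrak S_d$ is again as in (4), so $\rho$ extends to
$\pi_1(U^*)$ for some model. The stabilizer $\pi'$ of the first letter in
$\pi_1(U^*)$ defines a covering of $U^*$ of degree $d$, which is algebraic by
Riemann's existence theorem. Over $B^*$ it is the covering defined by $\Gamma'$.
So the normalization of $U$ in it is a model of the cover, and the first
coordinate $\pi'\to G$ extends $\rho'$.
\end{proof}

\begin{lemma}\label{tree}
If the germ satisfies {\rm(4)}, the graph of a good resolution has no cycle.
\end{lemma}

\begin{proof}
Let $c\in H^1(X)=H^1(E)$ vanish on each component $E_i$. We must show that $c=0$.
By (4) for $G=\C$, the restriction of $c$ to $B^*$ extends to a class on some
$U^*$. Represent this class by $\eta+\bar\zeta$, with $\eta$ logarithmic and
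$\zeta$ holomorphic on $Z$.

The class vanishes on the meridians of the components of $Y$, so $\eta$ has no
residue along $Y$ and is holomorphic on $X$. The map $H^1(X)\to H^1(B^*)$ is
injective, so $\eta+\bar\zeta$ represents $c$ on $X$. By the Hodge decomposition
of $H^1(E_i)$, both forms restrict to zero on each $E_i$. Their integrals along
loops in $E$ therefore vanish, and $c=0$.
\end{proof}

\begin{definition}
Suppose that $E$ is irreducible, with ideal sheaf $I$. An {\it Euler field} is a
holomorphic vector field near $E$ which vanishes along $E$, acts as the identity
on $I/I^2$, and is tangent to every branch.
\end{definition}

The next lemma is a form of the criterion by derivations of \cite{Sa,SW}.

\begin{lemma}\label{euler}
If the resolution $X'$ of Proposition \ref{covers}~ii) carries an Euler field,
then $(V,C,v)$ is quasi-homogeneous.
\end{lemma}

\begin{proof}
The average of an Euler field over the Galois group is an invariant Euler field
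$\delta$. It induces a derivation of $\OO_{V,v}$ which preserves the ideal of
$C$. Let $J_k\subset\OO_{V,v}$ be the ideal of the functions vanishing to order
at least $k$ along $E'$. By the theorem on formal functions, the $J_k$ define the
same topology as the powers of the maximal ideal.

The derivation $\delta$ acts on $J_k/J_{k+1}$ as multiplication by $k$. So it is
diagonalizable on each $\OO_{V,v}/J_k$, and the completion of $\OO_{V,v}$ is the
product of its eigenspaces $R_k$, $k\ge0$. We have $R_0=\C$ and
$R_kR_l\subset R_{k+l}$, and the completed ideal of $C$ is the product of its
intersections with the $R_k$.

Choose eigenvectors generating the maximal ideal. In these coordinates the formal
germs of $V$ and $C$ are defined by weighted homogeneous polynomials, with
positive weights. So $(V,C,v)$ is formally isomorphic to a quasi-homogeneous
germ. By Artin's approximation theorem \cite{A}, it is analytically isomorphic to
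it.
\end{proof}

\subsubsection{}
Assume (4). By Lemmas \ref{up} and \ref{tree}, no cover has a cycle in its graph.
By Corollary \ref{cycle}, the germ is star-shaped. If a reduced resolution has no
node, Proposition \ref{covers}~i) gives (1). Otherwise, by Lemma \ref{euler}, it
is enough to find an Euler field on the resolution $X'$ of Proposition
\ref{covers}~ii).

If $g=0$ and $m\le2$, Proposition \ref{covers}~i) identifies $X'$ near $E'$ with
a line bundle on $\P^1$, the branches being fibres. If $g=1$ and $m=0$, a
neighbourhood of $E'$ is isomorphic to a neighbourhood of the zero section in the
normal bundle, by Grauert's theorem (\cite{Gr}, \S4). In both cases scalar
multiplication in the fibres gives an Euler field.

There remains the case $g\ge2$, $m\neq1$. By Lemma \ref{up} we may replace the
germ by the cover, and we drop the primes. So $E$ is smooth of genus $g$, the
branches $C_1,\dots,C_m$ meet it at points $p_1,\dots,p_m$, and (4) holds. Put
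$E^\circ:=E-\{p_1,\dots,p_m\}$. The complement of the branches in $X$ retracts
onto $E^\circ$, and $B^*$ has the homotopy type of a circle bundle over
$E^\circ$.

Let $\omega_1,\dots,\omega_n$ be a basis of the $1$-forms on $E$ with at most
simple poles at the $p_k$, such that $\omega_1,\dots,\omega_g$ is a basis of the
holomorphic forms. Put $\omega_0:=\bar\omega_1$. We regard all these forms as
classes on $E^\circ$, and hence on $B^*$.

\begin{lemma}\label{ext}
There are a model $U$ and classes $\alpha_0,\dots,\alpha_n\in H^1(U^*)$ such that
$\alpha_i$ restricts to $\omega_i$ on $B^*$ and $\alpha_i\cup\alpha_j=0$ for all
$i,j$. If $m>0$, we may also ask for a class $\beta\in H^1(U^*)$ which does not
vanish on the meridian of $E$.
\end{lemma}

\begin{proof}
The map $H^2(E^\circ)\to H^2(B^*)$ is zero. If $m>0$, its source vanishes. If
$m=0$, this is local purity for constant coefficients, and it follows from the
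Gysin sequence because $E\cdot E\neq0$. So all the products
$\omega_i\cup\omega_j$ vanish in $H^2(B^*)$. They also vanish in $H^2(\Gamma)$,
which injects into $H^2(B^*)$. This means that there are functions
$c_{ij}:\Gamma\to\C$ with
$$
c_{ij}(\gamma\gamma')=c_{ij}(\gamma)+c_{ij}(\gamma')
+\omega_i(\gamma)\,\omega_j(\gamma').
$$
Let $G$ be the set $\C^{n+1}\times(\C^{n+1}\otimes\C^{n+1})$ with the product
$$
(a,c)\cdot(a',c')=(a+a',\ c+c'+a\otimes a').
$$
It is a unipotent group of class two, and $((\omega_i),(c_{ij}))$ is a
homomorphism $\Gamma\to G$. By (4) it extends to some $\pi_1(U^*)$. The first
coordinates of the extension are the classes $\alpha_i$, and the other
coordinates exhibit the cocycles $\alpha_i\cup\alpha_j$ as coboundaries.

If $m>0$, the circle bundle over $E^\circ$ is trivial, so some homomorphism
$\Gamma\to\C$ is non-zero on the meridian. We then apply (4) to $G\times\C$.
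\end{proof}

The $\alpha_i$ vanish on the meridian of $E$, so they extend uniquely to the
smooth variety $U^*\cup E^\circ$. Their restrictions to $E^\circ$ are the
$\omega_i$, because $H^1(E^\circ)$ injects into $H^1(B^*)$. By functoriality of
the bigrading,
\begin{equation}\label{res}
\alpha_i^{p,q}|_{E^\circ}=\omega_i^{p,q}.
\end{equation}
For $1\le i\le n$ we define a logarithmic form on $Z$ by
$$
\eta_i:=\alpha_i^{1,0}\quad\hbox{if } m=0,\qquad\qquad
\eta_i:=\alpha_i^{1,0}+\alpha_i^{1,1}\quad\hbox{if } m\ge2 .
$$
It has no pole along $E$, and $\eta_i|_E=\omega_i$ by (\ref{res}). Its residue
along $C_k$ is constant, so it equals the residue of $\omega_i$ at $p_k$. In
particular $\eta_1,\dots,\eta_g$ are holomorphic on $X$.

\begin{lemma}[Main lemma]\label{fol}
Near $E$ there is a holomorphic line subbundle $\FF\subset TX$ which is
transverse to $E$, tangent to every branch, and annihilated by
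$\eta_1,\dots,\eta_n$.
\end{lemma}

\begin{proof}
If $m=0$, the class of $\eta_i\wedge\eta_j$ is the component of type $(2,0)$ of
$\alpha_i\cup\alpha_j$. If $m\ge2$, it is the sum of the components of types
$(2,0)$, $(2,1)$ and $(2,2)$. In both cases it vanishes. Logarithmic forms inject
into cohomology, so
\begin{equation}\label{wedge}
\eta_i\wedge\eta_j=0\qquad(1\le i,j\le n).
\end{equation}
The canonical system of $E$ has no base point. So at each point of $E$ some
$\omega_i$ with $i\le g$ does not vanish. Near that point the kernel of $\eta_i$
is a line bundle transverse to $E$. By (\ref{wedge}) these kernels agree on
overlaps and are annihilated by all the $\eta_j$. They define $\FF$.

Let $C_k$ be a branch. Since $m\ge2$, some $\omega_j$ has a non-zero residue at
$p_k$. Choose $i\le g$ with $\omega_i(p_k)\ne0$. The residue of (\ref{wedge})
along $C_k$ gives $\eta_i|_{C_k}=0$, so $C_k$ is tangent to $\FF$.
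\end{proof}

Near each point of $E$ we now have coordinates $(t,y)$ such that $E=\{y=0\}$, the
bundle $\FF$ is spanned by $\partial_y$, and the branch through the point, if
there is one, is $\{t=0\}$. Indeed, we take for $t$ a primitive of a suitable
$\eta_i$ with $i\le g$.

It is enough to find a form $\theta$ of type $(1,0)$ on $X-Y$ and a constant
$c\ne0$ such that, in each of these charts,
\begin{equation}\label{theta}
\theta(\partial_y)=c/y+\hbox{(a holomorphic function)}.
\end{equation}
For then the vector field $\delta:=c\,\xi/\theta(\xi)$ does not depend on the
local generator $\xi$ of $\FF$. It is locally of the form $y(1+yb)\partial_y$
with $b$ holomorphic, so it is an Euler field.

\medskip
\n 1) {\it Proof for $m\ge2$.} Take $\theta:=\beta^{1,0}+\beta^{1,1}$, with
$\beta$ as in Lemma \ref{ext}. This logarithmic form has a constant non-zero
residue $c$ along $E$. Its pole along a branch involves only $dt/t$, which
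vanishes on $\partial_y$. So (\ref{theta}) holds.

\medskip
\n 2) {\it The crucial case, $m=0$.} No class in $H^1(B^*)$ detects the meridian
now, so we use the relation $\alpha_1\cup\alpha_0=0$. Write
$$
\alpha_1^{1,0}=\eta_1,\qquad\alpha_1^{0,1}=\bar\zeta,\qquad
\alpha_0^{1,0}=\tau,\qquad\alpha_0^{0,1}=\bar\sigma,
$$
where $\zeta,\tau,\sigma$ are holomorphic $1$-forms on $Z$. By (\ref{res}),
$\zeta|_E=0$ and $\sigma|_E=\omega_1$. The component of type $(1,1)$ of the
relation says that the closed $(1,1)$-form
$$
\kappa:=\eta_1\wedge\bar\sigma+\bar\zeta\wedge\tau
$$
on $Z$ is exact on $U^*$. Its class in $H^2(Z)$ is therefore a linear combination
of the classes of the boundary components. The other components do not meet $E$,
and
$$
\int_E\kappa=\int_E\omega_1\wedge\bar\omega_1\neq0 .
$$
So the coefficient of $E$ is not zero. By the Poincar\'e--Lelong formula and the
$\partial\bar\partial$-lemma on $Z$, there is a smooth complex function $\varphi$
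on $U^*$ such that $\bar\partial\partial\varphi=\kappa$ and, in each chart along
$E$,
$$
\varphi=c\log|y|^2+\hbox{(a smooth function)},
$$
for one constant $c\neq0$.

The form $\zeta$ is closed and vanishes on $E$, and $X$ retracts onto $E$. So
$\zeta=dh$ for a holomorphic function $h$ on $X$. Put
$$
\theta:=\partial\varphi-\bar h\,\tau .
$$
Then $\bar\partial\theta=\kappa-\bar\zeta\wedge\tau=\eta_1\wedge\bar\sigma$.
Since $\eta_1(\partial_y)=0$ by Lemma \ref{fol}, contraction with $\partial_y$
gives $\bar\partial\big(\theta(\partial_y)\big)=0$ outside $E$. The function
$\theta(\partial_y)-c/y$ is smooth across $E$ and holomorphic outside $E$, so it
is holomorphic. This is (\ref{theta}), and the theorem is proved. \qed

\end{document}
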